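\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\pf}{\noindent{\sl Proof}. \ }
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ol}{\overline}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\numberwithin{equation}{section}

\begin{document}

\title{Neutral coated inclusions are confocal ellipsoids:\\ a proof through the Neumann-Poincar\'e operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

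\begin{abstract}
We determine the coated inclusions which are neutral to all uniform fields. We first use the symmetrization of the Neumann-Poincar\'e operator to show that neutrality forces the field in the core to be uniform, unless the ratio of the conductivities of the core and the shell belongs to a countable set of negative numbers depending only on the core. We then solve the resulting over-determined problem. It follows, in every dimension and for Lipschitz boundaries, that the two interfaces are confocal ellipsoids, and that they are concentric spheres if the matrix is isotropic. This settles the three-dimensional neutral inclusion problem, which was solved in \cite{KLS} for an isotropic matrix and a core more conducting than the shell.
\end{abstract}

\section{Introduction}\label{sec:intro}

The response of an inclusion to an applied field is governed by the Neumann-Poincar\'e (NP) operator on its boundary. This operator is self-adjoint for the energy inner product. Ando and Kang \cite{AK} used this to expand the fundamental solution of the Laplacian in single layer potentials of NP eigenfunctions, and so to compute how strongly a dipole excites each plasmon. They applied the result to resonance. Here we apply it to a question of rigidity. A coated inclusion is called neutral if it can be inserted in a uniform field without disturbing the field outside. Concentric balls \cite{HS} and confocal ellipsoids \cite{Kerker} are neutral to all uniform fields when the conductivities are suitably related. The neutral inclusion problem asks whether there are other shapes with this property. We prove that there are none.

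We now formulate the problem. Let $D$ and $\Omega$ be bounded connected Lipschitz domains in $\R^d$ ($d\ge 2$) such that
\beq\label{geom}
\ol D\subset\Omega, \qquad \R^d\setminus\ol D \ \mbox{ and } \ \R^d\setminus\ol\Omega \ \mbox{ are connected}.
\eeq
The conductivity, or the dielectric constant, is
\beq
\sigma=\begin{cases}
\sigma_c &\mbox{in the core } D,\\
\sigma_s &\mbox{in the shell } \Omega\setminus\ol D,\\
\sigma_m &\mbox{in the matrix } \R^d\setminus\ol\Omega .
\end{cases}
\eeq
Here $\sigma_m$ is a constant $d\times d$ matrix, while $\sigma_c$ and $\sigma_s\ne0$ are scalars except in subsection \ref{sec:aniso}. Complex values are allowed. The contrast $k:=\sigma_c/\sigma_s$ may be any element of $\C\cup\{\infty\}$ other than $1$, so that insulating and perfectly conducting cores are included. The structure is {\it neutral} if for every $a\in\R^d$ there is $u_a\in H^1_{loc}(\R^d)$ such that
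\beq\label{neutral}
\left\{\begin{array}{ll}
\nabla\cdot\sigma\nabla u_a=0 \quad&\mbox{in } \R^d,\\
u_a(x)=a\cdot x &\mbox{in } \R^d\setminus\ol\Omega .
\end{array}\right.
\eeq
The first equation means that $u_a$ is harmonic in the core and in the shell, and that
\beq\label{trans}
\p_\nu u_a|_+=k\,\p_\nu u_a|_- \ \mbox{ on } \p D,\qquad
\sigma_s\,\p_\nu u_a|_-=\nu\cdot\sigma_m a \ \mbox{ on } \p\Omega ,
\eeq
where $\nu$ is the outward unit normal and $+$, $-$ indicate the exterior and the interior side. For $k=\infty$ the condition on $\p D$ is read as $\p_\nu u_a|_-=0$.

Kang, Lee and Sakaguchi \cite{KLS} related neutrality to the over-determined problem
\beq\label{odp}
\left\{\begin{array}{ll}
\Delta w=1 \quad&\mbox{in } \Omega\setminus\ol D,\\
\nabla w=0 &\mbox{on } \p\Omega,\\
\nabla w=Ax+b \quad&\mbox{on } \p D,
\end{array}\right.
\eeq
where $A$ is a real symmetric matrix and $b\in\R^d$. For smooth domains in $\R^3$ they derived \eqref{odp} from neutrality, assuming $\sigma_c>\sigma_s$ and a topological condition on the core. They also proved that $D$ and $\Omega$ are concentric balls if $A$ is a multiple of the identity. This left two questions: whether \eqref{odp} with a general $A$ characterizes confocal ellipsoids, and whether the assumption $\sigma_c>\sigma_s$ can be removed. The second one concerns even the isotropic matrix. The problem is reviewed in \cite{JKLS}, and we know of no later solution of either question.

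We answer both affirmatively. Problem \eqref{odp} is solvable only on confocal ellipsoids (Theorem \ref{thm:odp}). A neutral structure consists of confocal ellipsoids for every contrast $k\in[0,\infty]\setminus\{1\}$, for every non-real $k$, and for all negative $k$ outside a countable set determined by $D$ (Theorem \ref{thm:main}). The last two cases cover the plasmonic coatings proposed for transparency in \cite{AE}. An example in the plane shows that the exceptional set cannot be omitted. We also treat anisotropic cores and shells whose conductivities are ordered (Theorem \ref{thm:aniso}).

Much more was known in two dimensions, where conformal mappings are available. Milton and Serkov \cite{MS} constructed non-elliptic inclusions neutral to a single field. Neutrality to all fields was shown to imply confocal ellipses in \cite{MS} for extreme contrasts, and by Kang and Lee \cite{KL} for finite positive ones. The role of neutral inclusions in the theory of composites is explained in \cite[Chapter 7]{Milton}. For an inclusion without coating the analogous rigidity statement is the weak Eshelby conjecture. It was proved in \cite{KM, Liu} and rests on the characterization of ellipsoids by their interior Newtonian potential \cite{Dive, DF}. That characterization was recently used in \cite{CS} to identify the ball as the only minimizer of the first nontrivial NP eigenvalue. We do not use it, but we borrow from \cite{DF, Liu} the idea of comparing with an ellipsoid by means of an obstacle problem. The function $x\cdot\nabla w-2w$, which supplies the sign conditions needed for this comparison, is a standard tool for free boundary problems (see \cite{PSU}).

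The plan is as follows. Section \ref{sec2} recalls the symmetrization and states the expansion of \cite{AK} in a form valid on Lipschitz domains. In section \ref{sec3} we represent the solutions of \eqref{neutral} by layer potentials. Section \ref{sec4} reduces neutrality to a condition on Newtonian potentials, and section \ref{sec5} determines the shapes which satisfy it. The Appendix contains the explicit formulas for confocal ellipsoids.

\section{Neumann-Poincar\'e operator and expansion of harmonic functions}\label{sec2}

The following conventions are used throughout.
\begin{itemize}
\item $\la\cdot,\cdot\ra$ is the bilinear pairing between $H^{-1/2}(\p D)$ and $H^{1/2}(\p D)$, and $H_0^{-1/2}(\p D)$ consists of those $\varphi$ for which $\la\varphi,1\ra=0$.
\item $\Gamma$ is the radial fundamental solution, $\Delta\Gamma=\delta_0$. The Newtonian potential of a bounded set $G$ with characteristic function $\chi_G$ is $N_G:=\Gamma*\chi_G$. It belongs to $C^1(\R^d)\cap H^2_{loc}(\R^d)$.
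\item $\theta:=|D|/|\Omega|\in(0,1)$ is the volume fraction of the core.
\item $B_R$ is the ball of radius $R$ centered at the origin, and $e_1,\dots,e_d$ is the standard basis.
\end{itemize}

The single layer potential and the adjoint NP operator on $\p D$ are
$$
\cS[\varphi](x)=\int_{\p D}\Gamma(x-y)\varphi(y)\,ds(y),\qquad
\cK^*[\varphi](x)=\mbox{p.v.}\int_{\p D}\frac{\p}{\p\nu_x}\Gamma(x-y)\varphi(y)\,ds(y).
$$
We use the following standard facts (see \cite{McLean, KPS, KKLSY}). For $\varphi\in H^{-1/2}(\p D)$, the function $\cS[\varphi]$ belongs to $H^1_{loc}(\R^d)$, is harmonic off $\p D$, and satisfies
\beq\label{jump}
\p_\nu\cS[\varphi]|_\pm=\Big(\pm\frac12 I+\cK^*\Big)[\varphi].
\eeq
The form
$$
\la\varphi,\eta\ra_{\cH^*}:=-\la\ol\eta,\cS[\varphi]\ra
$$
is an inner product on $H_0^{-1/2}(\p D)$ whose norm is equivalent to the $H^{-1/2}$ norm. The resulting Hilbert space is denoted by $\cH_0^*$. By Plemelj's symmetrization principle, $\cK^*$ is bounded and self-adjoint on $\cH_0^*$.

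Put $\cT:=\frac12 I-\cK^*$. Green's formula and \eqref{jump} give
\beq\label{energy}
\la\cT[\varphi],\varphi\ra_{\cH^*}=\int_D|\nabla\cS[\varphi]|^2,\qquad
\la(I-\cT)[\varphi],\varphi\ra_{\cH^*}=\int_{\R^d\setminus\ol D}|\nabla\cS[\varphi]|^2 .
\eeq
Let $G$ be either $D$ or $B_R\setminus\ol D$ with $R$ large. Both are connected. If $c$ is the mean of $\cS[\varphi]$ over $G$, the trace theorem and Poincar\'e's inequality yield
$$
\|\varphi\|_{\cH^*}^2=-\la\ol\varphi,\cS[\varphi]-c\ra\le C\|\varphi\|_{\cH^*}\|\nabla\cS[\varphi]\|_{L^2(G)} .
$$
So both forms in \eqref{energy} are coercive. In other words, the smallest and the largest point $\lambda_-$, $\lambda_+$ of the spectrum of $\cK^*$ on $\cH_0^*$ satisfy
\beq\label{gap}
-\frac12<\lambda_-\le\lambda_+<\frac12 ,
\eeq
and $\cT$ is invertible.

\begin{lemma}\label{lem:exp}
Let $p\in H^1(D)$ be harmonic in $D$. Then $p+\cS[\cT^{-1}[\p_\nu p]]$ is constant in $D$, and
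\beq\label{coef}
\la\cT^{-1}[\p_\nu p],\eta\ra_{\cH^*}=\la\ol\eta,p\ra \quad\mbox{for all } \eta\in\cH_0^* .
\eeq
\end{lemma}

\pf
Since $p$ is harmonic, $\p_\nu p\in\cH_0^*$. Let $\varphi=\cT^{-1}[\p_\nu p]$. By \eqref{jump} we have $\p_\nu\cS[\varphi]|_-=-\p_\nu p$, so $p+\cS[\varphi]$ is constant in $D$. Pairing it with $\ol\eta$, which has mean zero, gives \eqref{coef}. \qed

Suppose for a moment that $\p D$ is smooth, and let $\{\phi_n\}$ be an orthonormal basis of $\cH_0^*$ made of real eigenfunctions of $\cK^*$, with eigenvalues $\lambda_n$. For $p=\Gamma(\cdot-z)$ with $z\notin\ol D$ the lemma reads
\beq\label{AKexp}
\Gamma(x-z)=-\sum_n\cS[\phi_n](z)\,\cS[\phi_n](x)+c(z),\qquad x\in D .
\eeq
This is the expansion of \cite[Theorem 3.1]{AK}, and Lemma \ref{lem:exp} is its basis-free form. It says that, after division by $\frac12-\lambda_n$, the coefficient with which a source excites the $n$-th plasmon is the value of that plasmon at the source. We shall use it for dipoles distributed over $\Omega$.

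\section{Representation of neutral solutions}\label{sec3}

Assume that the structure is neutral. We choose solutions of \eqref{neutral} for $a=e_1,\dots,e_d$ and define $u_a$ for all $a\in\C^d$ by linearity. Set
\beq\label{Btau}
M:=\sigma_s^{-1}\sigma_m-I,\qquad \tau:=\frac1{k-1}\quad(\tau=0 \mbox{ if } k=\infty),
\eeq
and let $\varphi_a:=\p_\nu u_a|_+-\p_\nu u_a|_-$ on $\p D$. Since $\nabla\chi_\Omega=-\nu\,ds$, the second condition in \eqref{trans} shows that
$$
\Delta(u_a-a\cdot x)=Ma\cdot\nabla\chi_\Omega+\varphi_a\,ds|_{\p D}
$$
in the sense of distributions. The function $u_a-a\cdot x$ has compact support. Therefore $\varphi_a\in\cH_0^*$, and convolution with $\Gamma$ gives
\beq\label{rep}
u_a=h_a+\cS[\varphi_a] \ \mbox{ in } \R^d,\qquad h_a:=a\cdot x+Ma\cdot\nabla N_\Omega .
\eeq
Note that $h_a$ is harmonic in $\Omega$. The first condition in \eqref{trans} is equivalent to $\p_\nu u_a|_-=\tau\varphi_a$, which by \eqref{jump} becomes
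\beq\label{inteq}
(\tau I+\cT)[\varphi_a]=\p_\nu h_a \quad\mbox{on } \p D .
\eeq
The second line of \eqref{neutral} becomes
\beq\label{ext}
\cS[\varphi_a]=-Ma\cdot\nabla N_\Omega \quad\mbox{in } \R^d\setminus\ol\Omega .
\eeq

The matrix $M$ is invertible. Indeed, if $Ma=0$, then $\cS[\varphi_a]$ vanishes outside $\Omega$ by \eqref{ext}, and hence in the connected set $\R^d\setminus\ol D$. So $\varphi_a=0$ by \eqref{energy} and \eqref{gap}. Then \eqref{inteq} gives $a\cdot\nu=0$ on $\p D$, and $a=0$.

We now remove from $\varphi_a$ the density of a uniformly polarized core. Let
\beq\label{wdef}
f:=\chi_\Omega-\theta^{-1}\chi_D,\qquad w:=\Gamma*f=N_\Omega-\theta^{-1}N_D .
\eeq
Since $\int f=0$, we have
\beq\label{decay}
w(x)=O(|x|^{1-d}),\qquad \nabla w(x)=O(|x|^{-d})\qquad\mbox{as } |x|\to\infty .
\eeq
For $j=1,\dots,d$ define
$$
a_j:=M^{-1}e_j,\qquad \psi_j:=\varphi_{a_j}-\theta^{-1}\nu_j\in\cH_0^* ,
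$$
where $\nu_j$ is the $j$-th component of the normal on $\p D$. We have $\cS[\nu_j]=-\p_jN_D$, and so $\cT[\nu_j]=\p_\nu(\p_jN_D)|_-$ by \eqref{jump}. Thus \eqref{ext} and \eqref{inteq} take the form
\begin{align}
\cS[\psi_j]&=-\p_jw \quad\mbox{in } \R^d\setminus\ol\Omega, \label{ext2}\\
(\tau I+\cT)[\psi_j]&=\p_\nu(\p_jw+m_j\cdot x)|_- \quad\mbox{on } \p D, \label{inteq2}
\end{align}
where
\beq\label{mj}
m_j:=a_j-\theta^{-1}\tau e_j .
\eeq
The function $\p_jw$ belongs to $H^1(D)$ and is harmonic in $D$, because $\Delta w$ is constant there.

\section{Reduction to Newtonian potentials}\label{sec4}

In this section we prove that $\psi=(\psi_1,\dots,\psi_d)$ vanishes. The reason is that the potential of $\psi$ is divergence free outside the core, while $\psi$ is excited by a gradient.

Let $\cE$ be the set of all $\eta=(\eta_1,\dots,\eta_d)\in(\cH_0^*)^d$ such that
\beq\label{Edef}
\sum_{j=1}^d\p_j\cS[\eta_j]=0 \ \mbox{ in } \R^d\setminus\ol D,\qquad
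\la\eta_j,x_i\ra=0 \ \mbox{ for all } i,j .
\eeq
It is a closed subspace, it is invariant under complex conjugation, and it depends only on $D$. Since $\eta_j$ has mean zero,
$$
\cS[\eta_j](x)=-\sum_{i=1}^d\la\eta_j,x_i\ra\,\p_i\Gamma(x)+O(|x|^{-d})\quad\mbox{as } |x|\to\infty .
$$
So the second condition in \eqref{Edef} is equivalent to $\cS[\eta_j](x)=O(|x|^{-d})$ for all $j$.

Let $\cP$ be the orthogonal projection of $(\cH_0^*)^d$ onto $\cE$. With $\cT^{-1}$ acting on each component, the operator $\cR:=\cP\cT^{-1}|_{\cE}$ is bounded and self-adjoint on $\cE$. We define the set of {\it exceptional contrasts} by
\beq
\Lambda(D):=\{k\in\C:\ 1-k \mbox{ is an eigenvalue of } \cR\}.
\eeq
It is at most countable, since $\cE$ is separable. The eigenvalues of $\cR$ lie between $(\frac12-\lambda_-)^{-1}$ and $(\frac12-\lambda_+)^{-1}$. Hence, by \eqref{gap},
\beq\label{Lambda}
\Lambda(D)\subset\Big[-\frac{1+2\lambda_+}{1-2\lambda_+},\,-\frac{1+2\lambda_-}{1-2\lambda_-}\Big]\subset(-\infty,0).
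\eeq
The first interval in \eqref{Lambda} is the convex hull of the contrasts at which $D$ has a plasmon resonance.

\begin{theorem}\label{thm:red}
Suppose that the structure is neutral and that $k\notin\Lambda(D)$. Then the function $w$ in \eqref{wdef} vanishes in $\R^d\setminus\Omega$ and coincides in $D$ with a quadratic polynomial. The Hessian $A$ of this polynomial satisfies
\beq\label{relation}
\big(\theta^{-1}\tau I-A\big)\big(\sigma_s^{-1}\sigma_m-I\big)=I .
\eeq
\end{theorem}

\pf
By \eqref{ext2}, $\sum_j\p_j\cS[\psi_j]=-\Delta w=0$ outside $\ol\Omega$. The left side is harmonic in the connected set $\R^d\setminus\ol D$, so it vanishes there. Moreover $\cS[\psi_j]=O(|x|^{-d})$ by \eqref{ext2} and \eqref{decay}. Therefore $\psi\in\cE$.

Next we claim that
\beq\label{orth}
\sum_{j=1}^d\la\eta_j,\p_jw\ra=0\quad\mbox{for all } \eta\in\cE .
\eeq
For a smooth function $g$ with compact support we have
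$$
\la\eta_j,\p_j\Gamma*g\ra=-\int_{\R^d}g\,\p_j\cS[\eta_j]\,dx .
$$
On functions supported in a fixed ball, both sides are continuous with respect to the $L^2$ norm of $g$. So the identity holds for $g=f$. Write $V=(\cS[\eta_1],\dots,\cS[\eta_d])$. Since $\nabla\cdot V=0$ outside $\ol D$ and $f=1-\theta^{-1}$ in $D$, we obtain for all large $R$
\beq\label{flux}
\int_{\R^d}f\,\nabla\cdot V=(1-\theta^{-1})\int_{B_R}\nabla\cdot V=(1-\theta^{-1})\int_{\p B_R}\nu\cdot V\,ds=O(R^{-1}).
\eeq
Letting $R\to\infty$ proves \eqref{orth}.

Now apply $\cT^{-1}$ to \eqref{inteq2} and take the inner product with $\eta\in\cE$. Lemma \ref{lem:exp}, \eqref{Edef} and \eqref{orth} give
\beq\label{key}
\sum_{j=1}^d\la(\tau\cT^{-1}+I)[\psi_j],\eta_j\ra_{\cH^*}
=\sum_{j=1}^d\la\ol{\eta_j},\p_jw+m_j\cdot x\ra=0 .
\eeq
Since $\psi\in\cE$, this means that $\tau\cR\psi+\psi=0$. If $k=\infty$, then $\tau=0$ and $\psi=0$. Otherwise $\cR\psi=(1-k)\psi$, and $\psi=0$ because $k\notin\Lambda(D)$.

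It now follows from \eqref{ext2} that $\nabla w=0$ in the connected set $\R^d\setminus\ol\Omega$, and so $w=0$ there by \eqref{decay}. It follows from \eqref{inteq2} that $\p_jw+m_j\cdot x$ is constant in $D$ for each $j$. So $w$ is quadratic in $D$ and $Ae_j=-m_j$. By \eqref{mj} this is $M^{-1}=\theta^{-1}\tau I-A$, which is \eqref{relation}. \qed

On a smooth core the argument has a simple spectral meaning. Put $\lambda=\tau+\frac12=\frac{k+1}{2(k-1)}$. With the notation of \eqref{AKexp}, the identity \eqref{key} for $\eta=\psi$ is the sum rule
$$
\sum_{j=1}^d\sum_n\frac{\lambda-\lambda_n}{\frac12-\lambda_n}\,|\la\psi_j,\phi_n\ra_{\cH^*}|^2=0 .
$$
All the weights have the same sign if $\lambda$ lies to the right of the spectrum, which is the case when $\sigma_c>\sigma_s>0$. The same is true if $\lambda$ lies to the left of it, which is the case when $0\le\sigma_c<\sigma_s$.

\section{Characterization of confocal ellipsoids}\label{sec5}

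We say that $D$ and $\Omega$ are confocal ellipsoids if, after a rigid motion and a dilation,
\beq\label{confocal}
D=E_0,\quad \Omega=E_1,\qquad\mbox{where }\ E_s:=\Big\{x:\ \sum_{i=1}^d\frac{x_i^2}{t_i+s}<1\Big\}
\eeq
for some $t_1,\dots,t_d>0$. Concentric balls correspond to $t_1=\dots=t_d$. Recall that $D$ and $\Omega$ are always assumed to satisfy \eqref{geom}.

\subsection{The over-determined problem and neutral inclusions}

\begin{theorem}\label{thm:odp}
The following statements are equivalent.
\begin{itemize}
\item[(i)] Problem \eqref{odp} has a real solution in $H^2(\Omega\setminus\ol D)$ for some real symmetric $A$ and some $b\in\R^d$.
\item[(ii)] The function $N_\Omega-\theta^{-1}N_D$ vanishes in $\R^d\setminus\Omega$ and coincides in $D$ with a quadratic polynomial.
\item[(iii)] $D$ and $\Omega$ are confocal ellipsoids.
\end{itemize}
\end{theorem}

Together with Theorem \ref{thm:red}, this gives our main result.

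\begin{theorem}\label{thm:main}
Let $k=\sigma_c/\sigma_s\ne1$ and suppose that $k\notin\Lambda(D)$. This holds in particular if $k\in[0,\infty]$ or if $k$ is not real. Then the structure is neutral if and only if $D$ and $\Omega$ are confocal ellipsoids and $\sigma_m$ satisfies \eqref{relation}, where $A$ is given in the principal axes by \eqref{alpha}. If the structure is neutral and $\sigma_m$ is a scalar, then $D$ and $\Omega$ are concentric balls.
\end{theorem}

The condition $k\notin\Lambda(D)$ cannot be dropped when $d=2$. Let $\Omega$ be the unit disk, let $D$ be any disk with $0\in D$ and $\ol D\subset\Omega$, and take $\sigma_c=\sigma_m=1$, $\sigma_s=-1$. Put $u_a=a\cdot x/|x|^2$ in the shell. This function is harmonic and bounded outside $D$, and we define $u_a$ in $D$ as its composition with the inversion in $\p D$. Both reflections reverse the normal derivative, so \eqref{trans} holds. The structure is thus neutral, although the disks need not be concentric. This is an eccentric version of the partial resonance of \cite{NMM}. We do not know whether an exceptional contrast produces a non-confocal neutral structure when $d\ge3$.

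The connectedness of $\R^d\setminus\ol D$ cannot be dropped either. A spherical layer $D$ concentric with a ball $\Omega$ is, by symmetry, neutral in a suitable isotropic matrix whenever $\sigma_c,\sigma_s>0$.

\medskip
\noindent{\sl Proof of Theorem \ref{thm:odp}}.
Statement (iii) implies (i) by the explicit formula \eqref{wexp} in the Appendix.

Suppose that (i) holds. Let $X$ be the vector field which equals the gradient of the solution in the shell, $Ax+b$ in $D$, and $0$ outside $\Omega$. The traces match, so $X\in H^1(\R^d)$. Since $\nabla X$ is symmetric, $X=\nabla w_1$ for some $w_1\in H^2_{loc}(\R^d)$. The function $w_1$ is quadratic in $D$ and constant outside $\Omega$, and we take this constant to be $0$. Then $\Delta w_1=\chi_{\Omega\setminus D}+(\mbox{tr}\,A)\chi_D$ has integral zero, which gives $\mbox{tr}\,A=1-\theta^{-1}$. Hence $\Delta w_1=f$ and $w_1=\Gamma*f$. This proves (ii).

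It remains to derive (iii) from (ii). Let $w=N_\Omega-\theta^{-1}N_D$, and let $Q$ be the polynomial which it equals in $D$. Since $w\in C^1(\R^d)$ and the domains are Lipschitz,
\beq\label{cauchy}
w=0,\ \nabla w=0 \ \mbox{ in } \R^d\setminus\Omega,\qquad w=Q,\ \nabla w=\nabla Q \ \mbox{ in } \ol D .
\eeq
We shall show that $w\ge\max(Q,0)$. Then $w$ solves an obstacle problem which depends only on $Q$.

\smallskip
{\it Step 1: choice of the origin.}
The function $w$ is continuous and has compact support, so it attains its maximum. In the connected open set $\R^d\setminus\ol D$ we have $\Delta w=\chi_\Omega$, so $w$ is subharmonic and not constant there. By the strong maximum principle the maximum is not attained in this set. It is therefore positive and is attained at a point of $\ol D$, which we take as the origin. By \eqref{cauchy}, $\nabla Q(0)=\nabla w(0)=0$. Thus
\beq\label{Q}
0\in\ol D,\qquad Q(x)=c+\frac12\,x\cdot Ax,\qquad c>0 ,
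\eeq
where $A$ is the Hessian of $Q$.

\smallskip
{\it Step 2: $w\ge0$.}
Let $Z:=x\cdot\nabla w-2w$. It is continuous in $\R^d$, and in the shell $\Delta Z=x\cdot\nabla\Delta w=0$. By \eqref{cauchy} and \eqref{Q}, $Z=0$ in $\R^d\setminus\Omega$ and $Z=-2c$ in $\ol D$. So $Z\le0$ in $\R^d$ by the maximum principle. For $x\ne0$ we have
$$
\frac{d}{dt}\big(t^{-2}w(tx)\big)=t^{-3}Z(tx)\le0,\qquad t>0,
$$
and $w(tx)=0$ for large $t$. Hence $w(x)\ge0$.

\smallskip
{\it Step 3: $w\ge Q$.}
Let $v:=w-Q$, and let $R$ be so large that $\ol\Omega\subset B_R$. Since $0\in\ol D$, there is a point $y\in D$ with $|y|\,\|A\|R<2c$. Define
$$
Z_y(x):=(x-y)\cdot\nabla v(x)-2v(x).
$$
This function is continuous, it vanishes in $\ol D$, and it is harmonic in the shell because $\Delta v$ is constant there. In $B_R\setminus\Omega$ we have $v=-Q$, and so
$$
Z_y(x)=2c+y\cdot Ax>0 .
$$
By the maximum principle, $Z_y\ge0$ in $B_R$. Consequently, for $x\in B_R$, the function $t\mapsto t^{-2}v(y+t(x-y))$ is nondecreasing on $(0,1]$. It vanishes for small $t$, since $y\in D$. Hence $v(x)\ge0$. As $R$ is arbitrary, $w\ge Q$ in $\R^d$.

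In particular $Q\le0$ outside $\Omega$. Since $c>0$, it follows that $A$ is negative definite.

\smallskip
{\it Step 4: comparison.}
By Lemma \ref{lem:ell} in the Appendix, there are confocal ellipsoids $\widetilde D$, $\widetilde\Omega$, with volume fraction $\widetilde\theta$, whose potential $\widetilde w=N_{\widetilde\Omega}-\widetilde\theta^{-1}N_{\widetilde D}$ satisfies
$$
\widetilde w=0 \ \mbox{ outside } \widetilde\Omega,\qquad
\widetilde w=Q \ \mbox{ in } \widetilde D,\qquad
\widetilde w\ge\max(Q,0) \ \mbox{ in } \R^d .
$$
Write $\Delta w=1-\mu$ and $\Delta\widetilde w=1-\widetilde\mu$, where
$$
\mu=\chi_{\R^d\setminus\Omega}+\theta^{-1}\chi_D\ge0,\qquad
\widetilde\mu=\chi_{\R^d\setminus\widetilde\Omega}+\widetilde\theta^{-1}\chi_{\widetilde D}\ge0 .
$$
Wherever $\mu>0$, the function $w$ equals $0$ or $Q$, so $\mu\,(w-\widetilde w)\le0$. In the same way, Steps 2 and 3 give $\widetilde\mu\,(\widetilde w-w)\le0$. Since $w-\widetilde w$ has compact support,
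$$
\int_{\R^d}|\nabla(w-\widetilde w)|^2=\int_{\R^d}(\mu-\widetilde\mu)(w-\widetilde w)\le0 .
$$
So $w=\widetilde w$, and $\mu=\widetilde\mu$ almost everywhere. We have $D=\{\mu>1\}$ and $\R^d\setminus\Omega=\{\mu=1\}$, and likewise for $\widetilde\mu$. Hence $D=\widetilde D$ and $\Omega=\widetilde\Omega$ up to null sets. Lipschitz domains which agree up to a null set are equal, and (iii) follows. \qed

\noindent{\sl Proof of Theorem \ref{thm:main}}.
The sufficient conditions for $k\notin\Lambda(D)$ come from \eqref{Lambda}. If the structure is neutral, Theorems \ref{thm:red} and \ref{thm:odp} show that $D$ and $\Omega$ are confocal ellipsoids and that \eqref{relation} holds. The Hessian $A$ is computed in \eqref{alpha}. If $\sigma_m$ is a scalar, then $A$ is a scalar by \eqref{relation}. Since \eqref{alpha} shows that $\alpha_i>\alpha_j$ whenever $t_i<t_j$, all the $t_i$ are then equal.

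The converse is classical, and it is checked as follows. Let $D$ and $\Omega$ be confocal ellipsoids, assume \eqref{relation}, and put $u_a=a\cdot x+Ma\cdot\nabla w$. Then $u_a=a\cdot x$ outside $\Omega$, and $\Delta u_a=Ma\cdot\nabla f$. So the condition on $\p\Omega$ in \eqref{trans} holds, and the jump of $\p_\nu u_a$ across $\p D$ is $\varphi_a=\theta^{-1}Ma\cdot\nu$. In $D$ we have $\nabla u_a=a+AMa=\theta^{-1}\tau Ma$ by \eqref{relation}. Thus $\p_\nu u_a|_-=\tau\varphi_a$, which is the condition on $\p D$. \qed

\subsection{Anisotropic cores and shells}\label{sec:aniso}

If the core is anisotropic, $u_a$ is no longer harmonic in $D$. The argument of section \ref{sec4} still works when the surface densities are replaced by polarization fields, as in the variational principle of Hashin and Shtrikman \cite{HS}.

\begin{theorem}\label{thm:aniso}
Let $\sigma_c$, $\sigma_s$, $\sigma_m$ be real symmetric positive definite matrices such that $\sigma_c-\sigma_s$ is positive definite or negative definite. If \eqref{neutral} has a solution for every $a\in\R^d$, then $\sigma_s^{-1/2}D$ and $\sigma_s^{-1/2}\Omega$ are confocal ellipsoids.
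\end{theorem}

\pf
After the change of variables $x\mapsto\sigma_s^{-1/2}x$ we may assume that $\sigma_s=I$. Put $C=\sigma_c-I$, $M=\sigma_m-I$ and $P_a=\chi_DC\nabla u_a$. Equation \eqref{neutral} gives $\Delta u_a=Ma\cdot\nabla\chi_\Omega-\nabla\cdot P_a$, and hence
\beq\label{repvol}
u_a=a\cdot x+Ma\cdot\nabla N_\Omega-\nabla\cdot(\Gamma*P_a).
\eeq
If $Ma=0$, then $u_a-a\cdot x$ is harmonic outside $\ol D$ and so vanishes there. It also solves $\nabla\cdot\sigma_c\nabla u=0$ in $D$, so it vanishes identically. Then $\nabla\cdot(\chi_DCa)=0$, which forces $Ca=0$ and $a=0$. Thus $M$ is invertible.

Let $a_j=M^{-1}e_j$, and define
$$
F_j:=P_{a_j}-\theta^{-1}\chi_De_j,\qquad V_j:=\nabla\cdot(\Gamma*F_j).
$$
With $w$ as in \eqref{wdef}, formula \eqref{repvol} becomes $u_{a_j}=a_j\cdot x+\p_jw-V_j$. So $V_j=\p_jw$ outside $\Omega$. By \eqref{decay}, $V_j=O(|x|^{-d})$, which implies $\int F_j=0$. Also, $V=(V_1,\dots,V_d)$ is divergence free outside $\ol\Omega$, and hence outside $\ol D$. The computation \eqref{flux} and the symmetry of the operators $\p_i\p_j\Gamma*$ on $L^2(\R^d)$ now give
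\beq\label{orthvol}
\sum_{j=1}^d\int F_j\cdot\nabla\p_jw=\int f\,\nabla\cdot V=0 .
\eeq
In $D$ we have
\beq\label{LS}
C^{-1}(F_j+\theta^{-1}e_j)=\nabla u_{a_j}=a_j+\nabla\p_jw-\nabla V_j .
\eeq
We multiply \eqref{LS} by $F_j$, integrate over $D$ and sum over $j$. Using $\int F_j=0$ and \eqref{orthvol}, we obtain
\beq\label{sumvol}
\sum_{j=1}^d\Big(\int F_j\cdot C^{-1}F_j+\int F_j\cdot\nabla V_j\Big)=0 .
\eeq
The field $\nabla V_j$ is the orthogonal projection of $F_j$ onto the gradients in $L^2(\R^d)$. Therefore $0\le\int F_j\cdot\nabla V_j\le\int|F_j|^2$. By assumption either $C>0$ or $-I<C<0$, so either $C^{-1}>0$ or $C^{-1}<-I$. In both cases \eqref{sumvol} forces $F_j=0$ for all $j$. Then $V=0$, so $w$ vanishes outside $\Omega$, and its Hessian is constant in $D$ by \eqref{LS}. Theorem \ref{thm:odp} completes the proof. \qed

\section*{Appendix: Potentials of confocal ellipsoids}
\setcounter{equation}{0}
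\setcounter{theorem}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

The facts collected here are known from the theory of coated ellipsoids (see \cite[Chapter 7]{Milton}). We include the proofs, which work in every dimension $d\ge2$.

Let $D=E_0$ and $\Omega=E_1$ be as in \eqref{confocal}, and put
$$
g(s):=\prod_{i=1}^d(t_i+s),\qquad \Phi_s(x):=1-\sum_{i=1}^d\frac{x_i^2}{t_i+s}.
$$
Then $\theta=\sqrt{g(0)/g(1)}$. We claim that $N_\Omega-\theta^{-1}N_D$ is the function
\beq\label{wexp}
w(x)=\frac{\sqrt{g(1)}}4\int_0^1\frac{\max(\Phi_s(x),0)}{\sqrt{g(s)}}\,ds .
\eeq
For $x$ in the shell let $\rho(x)\in(0,1]$ be the solution of $\Phi_\rho(x)=0$. Set $\rho=0$ in $\ol D$ and $\rho=1$ outside $\Omega$. Then $\rho$ is Lipschitz, and so is
$$
\nabla w(x)=\frac{\sqrt{g(1)}}4\int_{\rho(x)}^1\frac{\nabla\Phi_s(x)}{\sqrt{g(s)}}\,ds .
$$
We have $\Delta\Phi_s=-2g'(s)/g(s)$ and $|\nabla\Phi_s|^2=4\,\p_s\Phi_s$. The latter identity gives $\nabla\rho\cdot\nabla\Phi_s|_{s=\rho}=-4$ in the shell. Therefore, in the shell,
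$$
\Delta w=\frac{\sqrt{g(1)}}4\Big(\frac4{\sqrt{g(1)}}-\frac4{\sqrt{g(\rho)}}+\frac4{\sqrt{g(\rho)}}\Big)=1 .
$$
In $D$ the last term is absent and $\rho=0$, so $\Delta w=1-\theta^{-1}$. Outside $\Omega$ we have $w=0$. Hence $\Delta w=\chi_\Omega-\theta^{-1}\chi_D$ and $w$ has compact support, which proves the claim.

In $D$ the function $w$ equals the polynomial $Q$ obtained from \eqref{wexp} on replacing $\max(\Phi_s,0)$ by $\Phi_s$. It is then clear that $w\ge\max(Q,0)$ in $\R^d$. Writing $q_i=1/t_i$, we have $Q(x)=Q(0)+\frac12x\cdot Ax$ with $Q(0)>0$ and
\beq\label{alpha}
A=-\mbox{diag}(\alpha_1,\dots,\alpha_d),\qquad
\alpha_i(q)=\frac12\int_0^1\frac{q_i}{1+sq_i}\prod_{l=1}^d\Big(\frac{1+q_l}{1+sq_l}\Big)^{1/2}ds .
\eeq
Dilating both ellipsoids by a factor $\ell$ replaces $w(x)$ by $\ell^2w(x/\ell)$. This leaves $A$ unchanged and multiplies $Q(0)$ by $\ell^2$.

\begin{lemma}\label{lem:ell}
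Let $Q(x)=c+\frac12x\cdot Ax$, where $c>0$ and $A$ is symmetric and negative definite. There are confocal ellipsoids $D$, $\Omega$ for which $w=N_\Omega-\theta^{-1}N_D$ vanishes outside $\Omega$, equals $Q$ in $D$, and satisfies $w\ge\max(Q,0)$ in $\R^d$.
\end{lemma}

\pf
In view of rotations and dilations, it suffices to show that the map $q\mapsto\alpha(q)$ takes every value $\alpha^0\in(0,\infty)^d$ at some $q\in(0,\infty)^d$. This map is continuous on $[0,\infty)^d$, and $\alpha_i(q)=0$ exactly when $q_i=0$. Summing \eqref{alpha} over $i$ produces an exact derivative in $s$, so that
$$
\sum_{i=1}^d\alpha_i(q)=\prod_{l=1}^d(1+q_l)^{1/2}-1 .
$$
Let $L=\sum_i\alpha_i^0$ and $\Sigma=\{y\in[0,1]^d:\sum_iy_i=1\}$. For $y\in\Sigma$ put $q_i(y)=(1+L)^{2y_i}-1$. Then $\Psi(y):=\alpha(q(y))/L$ is a continuous map of the simplex $\Sigma$ into itself, and it sends each face into the same face. The linear homotopy between $\Psi$ and the identity maps the boundary of $\Sigma$ into itself. So $\Psi$ has degree one at every interior point, and $\Psi(y)=\alpha^0/L$ for some $y$. All $q_i(y)$ are positive because all $\alpha_i^0$ are. \qed

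\end{document}
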